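\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fac}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Rae}{\mathbb{R}_{\mathrm{an,exp}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\title{On Integer Points of $\Rae$-definable Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the graph of a transcendental $\Rae$-definable function has $O((\log H)^2)$ integer points of height at most $H$. The general bound known so far was $O(H^\varepsilon)$. There is one explicit class of exceptions, given by expansions in real powers whose irrational exponents are approximated by rationals at a more than exponential rate. For these we obtain the bound for infinitely many $H$. The idea is to prepare a definable germ one exponential at a time, to continue it to a sector in the variable $\log x$, and to use its monodromy as a zero estimate. A bound $o((\log H)^2)$ would settle a case of the four exponentials conjecture.
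\end{abstract}

\section*{Introduction}

The subject of this article is diophantine geometry in o-minimal structures. By the theorem of Pila and Wilkie \cite{PW}, the transcendental part of a definable set has $O(H^\varepsilon)$ rational points of height at most $H$. Wilkie conjectured a bound $(\log H)^{O(1)}$ for the structure $\R_{\exp}$, and this was proved by Binyamini, Novikov and Zak \cite{BNZ}. For $\Rae$ such a bound is false, since $H^\varepsilon$ cannot be improved even for analytic functions on $[0,1]$ (see \cite{Pila}). These counterexamples are compact arcs, and a compact arc has only finitely many integer points. So the following problem remains.

\medskip\noindent{\bf Problem}\\
{\it Does a transcendental curve definable in $\Rae$ have only $(\log H)^{O(1)}$ integer points of height at most $H$?}
\medskip

The answer is known for two reducts. For $\R_{\mathrm{an}}$ Wilkie \cite{W04} obtained $O(\log\log H)$. For $\R_{\exp}$ one can apply \cite{BNZ}, with an exponent depending on the curve. We know of no bound better than $H^\varepsilon$ for $\Rae$ itself. Binyamini, Carmon and Novikov \cite{BCN} have recently shown that rational points in this structure can be interpolated by hypersurfaces of polylogarithmic degree. To count the points one also needs a zero estimate, and arbitrary analytic functions do not satisfy a polynomial one.

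\medskip\noindent{\bf Example}\\
{\it The graph of $2^x$ has about $\log_2H$ integer points of height at most $H$. If $u$ is a nonconstant analytic germ at $0$, then $x\,u(1/\log x)$ and $x^{\sqrt2}u(1/x)$ are definable in $\Rae$ for large $x$. They are not definable in $\R_{\mathrm{an}}$, and for general $u$ they are not definable in $\R_{\exp}$.}
\medskip

From now on ``definable'' refers to $\Rae$. Let $f:[1,\infty)\to\R$ be definable. We call $f$ \emph{transcendental} if its germ at $+\infty$ is not algebraic over $\R(x)$, and we put
$$N_f(H):=\#\{n\in\Z\mid 1\le n\le H,\ f(n)\in\Z\}.$$
We say that $f$ has a \emph{power expansion} if
$$f(x)=\sum_{\lambda_j>-M}c_jx^{\lambda_j}+O(x^{-M})\quad\text{for every }M,$$
where the $c_j$ are nonzero reals and the sequence of \emph{exponents} $\lambda_1>\lambda_2>\dots$ is finite or tends to $-\infty$. An irrational number $\lambda$ is \emph{exponentially Liouville} if for every $B>0$ there are infinitely many $k\in\N$ with $\|k\lambda\|<e^{-Bk}$. Here $\|\cdot\|$ is the distance to $\Z$. We call $f$ \emph{exceptional} if it has a power expansion with at least one irrational exponent, and all its irrational exponents are exponentially Liouville.

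This is a narrow class. The exponentially Liouville numbers form a set of Hausdorff dimension zero which contains no algebraic number. No log-analytic function is exceptional, and neither is any function of superpolynomial growth.

\medskip\noindent{\bf Theorem A}\\
{\it Let $f:[1,\infty)\to\R$ be definable and transcendental.
\begin{itemize}
\item[(1)] If $f$ is not exceptional, then
$$N_f(H)=O\big(\log H\cdot\log(2+|f(H)|)\big).$$
\item[(2)] If $f$ is exceptional, then the same bound holds as $H$ runs through some unbounded set.
\end{itemize}}

In particular, without any exception, a polynomially bounded definable $f$ with $N_f(H)/(\log H)^2\to\infty$ is algebraic.

The method also allows denominators. Let $X\subset\R^n$ be definable of dimension one and let $|\cdot|$ be the maximum norm. Outside a large cube, $X$ is a finite union of branches. On each branch $x:=|p|$ is a coordinate up to sign, and the other coordinates are definable functions of $x$. We call $X$ \emph{exceptional} if one of these functions is exceptional. As usual, $X^{\mathrm{trans}}$ is obtained from $X$ by removing all infinite connected semialgebraic subsets.

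\medskip\noindent{\bf Theorem B}\\
{\it Let $X\subset\R^n$ be definable, of dimension one and not exceptional. Let $A\ge0$. Then there are $O((\log H)^2)$ points $p\in X^{\mathrm{trans}}\cap\Q^n$ with $1\le|p|\le H$ whose coordinates have denominators at most $|p|^A$.}
\medskip

The case $A=0$ answers the Problem for all non-exceptional curves. For exceptional curves we do not know whether a polylogarithmic bound holds for all $H$.

The exponent $2$ is as small as one can reach without progress in transcendence theory. Suppose that $\lambda$ is irrational and that $2^\lambda$ and $3^\lambda$ are integers. Then the graph of $x^\lambda$ has $\gg(\log H)^2$ integer points. It is not exceptional, because $|(2^\lambda)^k-2^l|\ge1$ for all $k,l\in\N$. So Theorem B with $o$ in place of $O$ would show that no such $\lambda$ exists. This case of the four exponentials conjecture goes back to Alaoglu and Erd\H{o}s \cite{AE} and is, to our knowledge, open.

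Our last result concerns functions with many integer values (see \cite{JTW,W16,BMRW} for functions which are integer-valued on all of $\N$).

\medskip\noindent{\bf Theorem C}\\
{\it Let $f:[1,\infty)\to\R$ be definable and let $\kappa\ge0$, $c>0$. Suppose that $N_f(H)\ge cH/(\log H)^\kappa$ for arbitrarily large $H$, and that
$$\log(2+|f(x)|)=o\big(x/(\log x)^{\kappa+1}\big).$$
Then $f$ eventually agrees with a polynomial over $\Q$.}
\medskip

Jones and Qiu \cite[Theorem 4.2]{JQ} proved this with an exponent larger than $2\kappa+2$ in place of $\kappa+1$, assuming the density condition for all large $H$. For functions with integer values at the primes, the exponent drops from $4+\varepsilon$ to $2$.

Our starting point is the preparation theorem of Lion and Rolin \cite{LR}, used as in Opris \cite{Opris}. One begins with log-analytic functions, adds exponentials in layers, and records which exponentials occur in the monomial and in the unit. We apply this to $f(e^t)$ and keep only the exponentials of polynomially bounded germs. The result is a very close approximation $g$ which is holomorphic on a sector. Continuation theorems of this kind are due to Wilkie \cite{W16} and to Kaiser and Speissegger \cite{KS}, and related residue fields were described by Kuhlmann and Kuhlmann \cite{KK}.

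The new step is the following. Near $t=T$ a sector contains a number of translates $t+2\pi ik$ proportional to $T$, all lying over the same point $x=e^t$. We show that $g$ separates these translates unless $f$ has a power expansion. Hence a polynomial whose degree is a small multiple of $T$ cannot be very small along $(e^t,g(t))$. This supplies the zero estimate for Schneider's method. Monodromy and points in a common fibre have been used for zero estimates in other settings, for instance in \cite{IY} and \cite{CP}. Theorem A(2) is analogous to a result of Surroca \cite{Sur} on compact arcs.

After some preliminaries, Section 1 prepares definable germs and continues them to sectors. Section 2 studies their monodromy and proves the zero estimate. Section 3 contains the proofs of Theorems A, B and C.

\section*{Preliminaries}

\subsection*{O-Minimality}

The germs at $+\infty$ of definable unary functions form a Hardy field $\HH$. So every germ has a limit in $\R\cup\{\pm\infty\}$, any two germs are comparable, and l'H\^opital's rule applies to them. Every germ is analytic for large arguments \cite{DM}. Finite sets in a definable family have bounded cardinality. We also use three structural results.

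\begin{fac}[\cite{DMM}]\label{terms}
Every germ in $\HH$ is obtained from the identity by finitely many applications of globally subanalytic functions, $\exp$ and $\log$.
\end{fac}

\begin{fac}[\cite{LR}; see also {\cite[Fact 2.15]{Opris}}]\label{prep}
Let $F:\R^m\times\R\to\R$ be globally subanalytic. Then $\R^m\times\R_{>0}$ is a finite union of globally subanalytic cells, each of which either is the graph of a function of $u\in\R^m$ or carries a representation
$$F(u,y)=a(u)|y-\theta(u)|^q\,v\big(b_1(u)|y-\theta(u)|^{p_1},\dots,b_s(u)|y-\theta(u)|^{p_s}\big).$$
Here $a,\theta,b_j$ are globally subanalytic, $q,p_j\in\Q$, the arguments of $v$ lie in $[-1,1]$, and $v$ is analytic and positive near $[-1,1]^s$. Moreover $\theta=0$, or $|y-\theta(u)|<\epsilon y$ on the cell for some $\epsilon<1$.
\end{fac}

The grid-based transseries form a real closed exponential field in which power series can be evaluated at infinitesimals \cite[Chapters 2--4]{vdH}. By the axiomatization in \cite{DMM} this field is a model of the theory of $\Rae$. Evaluation at the transseries $x$ therefore gives the following.

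\begin{fac}\label{grid}
There is an embedding of the ordered field $\HH$ into the grid-based transseries which fixes $\R$ and sends $x^\lambda$ to the monomial $x^\lambda$. The support of each image lies in a set $\mathfrak m\,\mathfrak n_1^{\N_0}\cdots\mathfrak n_s^{\N_0}$ with infinitesimal monomials $\mathfrak n_i$.
\end{fac}

\subsection*{Notations}

We write $D(T,r)$ for the closed complex disc with center $T$ and radius $r$. A \emph{sector} is a set $\{z\in\mathbb C\mid |z|>R,\ |\arg z|<\theta\}$ with $R>0$ and $0<\theta<\pi/2$. The $k$-th iterate of the logarithm is $\log_k$, and $\log^+:=\max(\log,0)$.

A germ $h(t)$ is \emph{polynomially bounded} if $|h|\le t^B$ for some $B$. It is \emph{negligible} if $|h|\le\exp(-t^B)$ for every $B$. For $h\in\HH$ we put $\ord h:=\lim\log|h|/t$, with $\ord0=-\infty$. If $\ord h$ is finite, then $h'/h\to\ord h$.

\subsection*{Convention}

Relations between germs are meant for all large arguments. Holomorphic continuations are denoted by the same letter as the germ. Implied constants may depend on the germs under consideration, but not on $T$ or $H$.

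\section{Prepared Germs and their Continuation}

In this section all germs are in the variable $t$.

\subsection{Adjoining one Exponential}

\begin{defn}
A subfield $L\subset\HH$ is \textbf{an-closed} if it contains $\R$ and is closed under globally subanalytic functions. For $e\in\HH$ we denote by $L\langle e\rangle$ the an-closed field of all $F(u,e)$ with $F$ globally subanalytic and $u$ a tuple from $L$.
\end{defn}

Below, $U$ always denotes a convergent real power series with $U(0)=1$.

\begin{prop}\label{one}
Let $L$ be an-closed and let $e\in\HH$ be positive. Suppose that no quotient $e/b$ with $b\in L^\times$ has a finite nonzero limit. Then every nonzero $h\in L\langle e\rangle$ has the form
$$h=a\,e^q\,U(b_1e^{p_1},\dots,b_se^{p_s})$$
with $a,b_j\in L^\times$, $q,p_j\in\Q$ and $b_je^{p_j}\to0$.
\end{prop}

\pf Write $h=F(u,e)$ and apply Fact \ref{prep}. For large $t$ the point $(u(t),e(t))$ stays in one cell. This cell is not a graph, because $e\notin L$. Its center vanishes, because otherwise $e/\theta(u)$ would have a finite nonzero limit.

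Each germ $b_j(u)e^{p_j}$ has a finite limit. If $p_j\ne0$ this limit is $0$, by the hypothesis on $e$ and since $L$ contains rational powers of its positive elements. If $p_j=0$ we subtract the limit from $b_j(u)$. Now expand $v$ about the limit point, move its value there into $a$, and omit the arguments which vanish identically. \epf

\begin{rem}\label{base}
Let $L_0$ be the union of the fields $\R\langle t\rangle\langle\log t\rangle\cdots\langle\log_rt\rangle$. By Proposition \ref{one} and induction on $r$, each nonzero $h\in L_0$ equals $a\,m\,U(n_1,\dots,n_s)$. Here $a\in\R^\times$, the germs $m,n_j$ are products of rational powers of $t,\log t,\dots,\log_rt$, and $n_j\to0$. In particular $L_0$ is closed under $\log$. It is the field of log-analytic germs.
\end{rem}

\begin{prop}\label{step}
Let $L$ be an-closed and closed under $\log$, and let $c\in L$. Then every nonzero $h\in L\langle \exp c\rangle$ has the form
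\begin{equation}\label{form}
h=\pm\exp(c_0)\,U(\exp c_1,\dots,\exp c_s)
\end{equation}
with $c_0,\dots,c_s\in\log|L^\times|+\Q c$ and $c_1,\dots,c_s\to-\infty$. Hence $L\langle \exp c\rangle$ is closed under $\log$.
\end{prop}

\pf Suppose that $\exp(c)/b$ has a finite nonzero limit for some $b\in L^\times$. Then $c-\log|b|$ is a bounded element of $L$, so its exponential lies in $L$. Thus $L\langle\exp c\rangle=L$, and we take $c_0=\log|h|$ and $s=0$. Otherwise apply Proposition \ref{one} and absorb the signs of the $b_j$ in $U$. The last assertion holds because $\log U$ is a convergent series. \epf

\begin{defn}
A \textbf{tower} is a chain $L_0\subset L_1\subset\dots\subset L_k$ in which $L_{i+1}=L_i\langle\exp\gamma_i\rangle$ with $\gamma_i\in L_i$. It is \textbf{moderate} if all $\gamma_i$ are polynomially bounded. We denote by $K$ the union of all fields occurring in moderate towers.
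\end{defn}

\begin{rem}\label{towers}
Two towers can be combined by adjoining the exponentials of the second to the top field of the first. So by Proposition \ref{step} and Fact \ref{terms}, every germ of $\HH$ lies in a tower. Likewise $K$ is an-closed, is closed under $\log$, and contains $\exp c$ for every polynomially bounded $c\in K$.
\end{rem}

\subsection{Continuation to Sectors}

\begin{defn}
A field $L$ with $\R(t)\subset L\subset\HH$ is \textbf{sectorial} if the following holds.
\begin{itemize}
\item[(a)] $L$ is closed under differentiation.
\item[(b)] Every $h\in L$ continues holomorphically to some sector.
\item[(c)] If $h\in L$ tends to $0$, then $h(z)\to0$ as $z\to\infty$ in some sector.
\end{itemize}
\end{defn}

In a sectorial field, bounded germs are bounded on a sector. Nonzero germs have no zeros in a suitable sector, since their reciprocals continue as well.

\begin{rem}\label{slow}
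Let $L$ be sectorial and let $h\in L^\times$ satisfy $\log|h|=O(\log t)$. Then there is $\eta>0$ such that $|h(z)/h(T)-1|\le1/2$ for all large $T$ and all $z\in D(T,\eta T)$.
\end{rem}

\pf The germ $th'/h\in L$ has the same limit as $\log|h|/\log t$. So $zh'(z)/h(z)$ is bounded on a sector. Integrating $h'/h$ from $T$ to $z$ gives $\log(h(z)/h(T))=O(\eta)$. \epf

\begin{prop}\label{sect}
The field $K$ is sectorial.
\end{prop}

\pf We show along a moderate tower that $L_i$ is sectorial and that $\log|h|$ is polynomially bounded for all $h\in L_i^\times$. For $L_0$ this follows from Remark \ref{base}, since $\log_rz\sim\log_r|z|$ on sectors for $r\ge1$.

Assume the statement for $L_i$ and write a nonzero $h\in L_{i+1}$ in the form \eqref{form}. The $c_j$ lie in $L_i$ and are polynomially bounded. So $\log|h|$ is polynomially bounded, and the chain rule gives $h'\in L_{i+1}$.

If $c_j\to-\infty$, then Remark \ref{slow} applies to $c_j$ and gives $\operatorname{Re}c_j(z)\le c_j(|z|)/2$ on a sector. So $\exp c_j(z)\to0$ there. Using this for $j\ge1$, we see that \eqref{form} continues to a sector on which the unit tends to $1$. If $h\to0$, then $c_0\to-\infty$, and the same estimate gives (c). \epf

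\begin{prop}\label{approx}
Let $\varphi\in\HH$ be such that $\log^+|\varphi|$ is polynomially bounded. Then there is $g\in K$ such that $\varphi-g$ is negligible.
\end{prop}

\pf We argue by induction along a tower containing $\varphi$. For $L_0\subset K$ there is nothing to prove. Let $\varphi\in L_{i+1}$. If $\varphi$ is negligible, take $g=0$. Otherwise write $\varphi$ in the form \eqref{form}. Then $c_0$ is polynomially bounded. For $j\ge1$, either $c_j$ is polynomially bounded or $\exp c_j$ is negligible.

By induction, each polynomially bounded $c_j$ differs negligibly from an element of $K$. Substitute these elements in \eqref{form} and replace the remaining $\exp c_j$ by $0$. By Remark \ref{towers} the resulting germ $g$ lies in $K$. The difference $\varphi-g$ is negligible, because $U$ is Lipschitz near $0$ and $\exp c_0\le\exp(t^B)$ for some $B$. \epf

\section{Monodromy and a Zero Estimate}

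For this section we fix a polynomially bounded definable $f$. By Proposition \ref{approx} we can fix $g\in K$ such that $f(e^t)-g(t)$ is negligible.

\subsection{Germs which are almost Periodic}

\begin{rem}\label{expo}
Suppose that there are infinite sequences $\lambda_1>\lambda_2>\dots$ and $c_j\ne0$ with $f-\sum_{j\le J}c_jx^{\lambda_j}=o(x^{\lambda_J})$ for all $J$. Then the $\lambda_j$ lie in a finitely generated group and tend to $-\infty$.
\end{rem}

\pf The monomials $x^{\lambda_j}$ belong to the support of $f$ in Fact \ref{grid}. This gives the first assertion.

By Dickson's lemma we can pass to a subsequence in which each quotient $x^{\lambda_{j+1}-\lambda_j}$ is a product of monomials $\mathfrak n_i$. Suppose that the $\lambda_j$ are bounded below. Then $\lambda_{j+1}-\lambda_j\to0$. So every $\mathfrak n_i$ which occurs in infinitely many of these products exceeds $x^{-\epsilon}$ for all $\epsilon>0$. For large $j$ only such $\mathfrak n_i$ occur, and then $x^{\lambda_{j+1}-\lambda_j}$ exceeds $x^{-\epsilon}$ for all $\epsilon>0$. This is absurd. \epf

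\begin{defn}
A \textbf{gauge} is a germ $S\in K$ with $\log t\le S=O(t)$ and $\log^+|g|=O(S)$.
\end{defn}

The germ $t$ is always a gauge. If $|f|\to\infty$, then so is $\log|g|+\log t$. We fix a gauge $S$. It is eventually increasing.

\begin{rem}\label{size}
Let $h\in K$ with $\log^+|h|=O(S)$. Then there is $C$ such that, for all $T\ge C$, the function $h$ is holomorphic near $D(T,T/C)$ and $|h|\le e^{CS(T)}$ there. The same holds for each derivative of $h$.
\end{rem}

\pf For a suitable $B$ the germ $h\exp(-BS)\in K$ tends to $0$, so it is bounded on a sector. Now apply Remark \ref{slow} to $S$, and Cauchy's inequalities for the derivatives. \epf

\begin{prop}\label{per}
Let $T_\nu\to\infty$ and let $k_\nu\in\N$ with $k_\nu/T_\nu\to0$. Suppose that for all large $\nu$
$$\max_{z\in D(T_\nu,1)}|g(z+2\pi ik_\nu)-g(z)|\le e^{-\nu S(T_\nu)}.$$
\begin{itemize}
\item[(1)] It is impossible that $|g|\to\infty$ and $\ord g=0$.
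\item[(2)] If $S=t$, then $f$ has a power expansion, and each exponent $\lambda$ satisfies $\|k_\nu\lambda\|=O(e^{-MT_\nu})$ for every $M$.
\end{itemize}
\end{prop}

\pf Put $z_\nu:=T_\nu+2\pi ik_\nu$. Every sector contains $z_\nu$ for large $\nu$. Let $\PP$ be the set of all $h\in K$ with $\log^+|h|=O(S)$ such that
$$h^{(j)}(z_\nu)-h^{(j)}(T_\nu)=O\big(e^{-MS(T_\nu)}\big)\quad\text{for all }j\text{ and }M.$$
By Cauchy's inequalities $g\in\PP$. By Remark \ref{size}, $\PP$ is an $\R$-algebra closed under differentiation. If $h\in\PP$ is nonzero and $\log|h|=O(S)$, then Remark \ref{size} also applies to $1/h$, and we get $1/h\in\PP$.

\medskip\noindent{\bf Claim}\\
There is no $v\in\PP$ with $\ord v=0$, $\log|v|=O(S)$ and $\log|v|\to\pm\infty$.

\medskip\noindent{\bf Proof of the claim:} Otherwise $w:=v'/v$ lies in $\PP$ and tends to $0$. It is not integrable, so $|w|\ge t^{-2}$. Hence $t^{-4}\le|w'|\le1$. By Remark \ref{slow} applied to $w'$, for large $\nu$ we have
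$$|w(z_\nu)-w(T_\nu)|\ge\pi k_\nu|w'(T_\nu)|\ge T_\nu^{-4}.$$
Since $S\ge\log t$, this contradicts $w\in\PP$. \hfill$\blacksquare_{\mathrm{Claim}}$
\medskip

Taking $v=g$ gives (1). For (2) let $S=t$. Let $h\in\PP$ have finite order $\mu$. Then $v:=h'/h-\mu$ lies in $\PP$ and tends to $0$. The claim forces $\ord v<0$, and integration gives
\begin{equation}\label{pure}
h=c\,e^{\mu t}\big(1+O(e^{-\epsilon t})\big)\quad\text{for some }c\ne0\text{ and }\epsilon>0.
\end{equation}

We now construct the expansion term by term, starting with $J=0$. Suppose that
$$g=\sum_{j\le J}c_je^{\lambda_jt}+\psi,\qquad\lambda_1>\dots>\lambda_J>\mu:=\ord\psi.$$
If $\mu=-\infty$ we stop. Otherwise put $\Lambda:=\prod_{j\le J}(d/dt-\lambda_j)$ and $\beta:=\prod_{j\le J}(\mu-\lambda_j)\ne0$. Every germ $\chi$ of order $\mu$ satisfies $\Lambda\chi\sim\beta\chi$. So $\Lambda\psi=\Lambda g\in\PP$ has order $\mu$ and has the form \eqref{pure}.

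Put $\psi_1:=\psi-(c/\beta)e^{\mu t}$. Then $\ord\psi_1\le\mu$ and $\ord\Lambda\psi_1<\mu$. Therefore $\ord\psi_1<\mu$, and we continue with $\lambda_{J+1}:=\mu$. If this process does not stop, then $\lambda_j\to-\infty$ by Remark \ref{expo}. In both cases $f$ has a power expansion.

Finally let $\lambda$ be an exponent and let $M>-\lambda$. Apply to $g$ the product of the operators $d/dt-\lambda_j$ with $\lambda_j>-M$ and $\lambda_j\ne\lambda$. The germ $g-\sum_{\lambda_j>-M}c_je^{\lambda_jt}$ lies in $K$ and is $O(e^{-Mt})$. So it is $O(e^{-M\operatorname{Re}z})$ on a sector, and so are its derivatives. We thus obtain an element of $\PP$ which equals $c\,e^{\lambda z}+O(e^{-M\operatorname{Re}z})$ on a sector, with $c\ne0$. Comparing its values at $z_\nu$ and $T_\nu$ gives
$$e^{2\pi ik_\nu\lambda}-1=O\big(e^{-(M+\lambda)T_\nu}\big).$$
As $M$ is arbitrary, (2) follows. \epf

\subsection{A Lower Bound for Polynomials along the Curve}

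\begin{defn}\label{sepdef}
Let $C\ge2$. We call $g$ \textbf{$C$-separated at $T$} if the following holds.
\begin{itemize}
\item[(a)] $g$ is holomorphic near $D(T,T/C)$ and $|g|\le e^{CS(T)}$ there.
\item[(b)] For every integer $k$ with $1\le k\le T/(10C)$ there is $w\in D(T,1)$ with $|g(w+2\pi ik)-g(w)|\ge e^{-CS(T)}$.
\end{itemize}
\end{defn}

\begin{cor}\label{sep}
In each of the following cases there is $C$ such that $g$ is $C$-separated at all large $T\in\mathcal T$.
\begin{itemize}
\item[(1)] $|f|\to\infty$, $\log|f|=o(\log x)$, $S=\log|g|+\log t$ and $\mathcal T=\R$.
\item[(2)] $f$ has no power expansion, $S=t$ and $\mathcal T=\R$.
\item[(3)] $f$ has a power expansion with an exponent $\lambda$, $S=t$, and for some fixed $B>0$
$$\mathcal T=\{T\mid\|k\lambda\|\ge e^{-BT}\text{ for all integers }1\le k\le T\}.$$
\end{itemize}
\end{cor}

\pf Condition (a) holds for all large $C$ by Remark \ref{size}. Suppose that for every large integer $\nu$, condition (b) with $C=\nu$ fails at arbitrarily large $T\in\mathcal T$. Then we obtain sequences $T_\nu\in\mathcal T$ and $k_\nu\le T_\nu/(10\nu)$ as in Proposition \ref{per}. Its conclusions contradict the hypothesis of each case. \epf

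For a polynomial $P$ let $|P|$ be the sum of the absolute values of its coefficients.

\begin{prop}\label{lower}
Let $T$ be large in terms of $C$, and let $g$ be $C$-separated at $T$. Put $\rho:=T/(20C)$. Let $P\in\Z[X,Y]$ be nonzero with $\deg_XP\le a$ and $\deg_YP\le b\le T/(300C)$. Then
$$\log\max_{z\in D(T,4\rho)}|P(e^z,g(z))|\ge-C'\big(aT+(b+1)S(T)+\log|P|\big),$$
where $C'$ depends only on $C$.
\end{prop}

\pf We may assume that $b=\deg_YP$. Let $p(X)$ be the coefficient of $Y^b$. Put $m:=2b+2$, so that $2\pi m\le\rho$. For $0\le k<m$ let $g_k(z):=g(z+2\pi ik)$. The functions
$$u_{jk}:=\frac{g_k-g_j}{2e^{CS(T)}}\quad(j\ne k),\qquad u_0(z):=\frac{p(e^z)}{|P|e^{2aT}}$$
are holomorphic near $D(T,3\rho)$ and bounded by $1$ there.

Each of them is not too small at some point of $D(T,2\rho)$. For $j<k$, take $w$ from Definition \ref{sepdef}(b) for the integer $k-j$. Then $|u_{jk}(w-2\pi ij)|\ge e^{-2CS(T)}/2$. Since $p$ is a nonzero integer polynomial, $|p|\ge1$ somewhere on the circle $|X|=e^T$. So $|u_0|\ge(|P|e^{2aT})^{-1}$ somewhere in $D(T,\pi)$.

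The Poisson kernel of $D(T,3\rho)$ at a point $w\in D(T,2\rho)$ is at least $1/5$. Hence, for each of our functions $u$, the mean of $\log(1/|u|)$ over the circle $|z-T|=3\rho$ is at most $5\log(1/|u(w)|)$. So there is a point $z$ on this circle with
$$\log\frac1{|u_0(z)|}+\frac1m\sum_k\sum_{j\ne k}\log\frac1{|u_{jk}(z)|}\le W,$$
where $W:=5\log|P|+10aT+15CmS(T)$. All summands are nonnegative. So $|p(e^z)|\ge e^{-W}$, and at least half of the indices $k$ satisfy $\prod_{j\ne k}|u_{jk}(z)|\ge e^{-2W}$. Let $I$ be a set of $b+1$ such indices. Since $|u_{jk}|\le1$ and $|g_k-g_j|\ge|u_{jk}|$, we get
$$\prod_{j\in I\setminus\{k\}}|g_k(z)-g_j(z)|\ge e^{-2W}\quad\text{for }k\in I.$$
Lagrange interpolation in $Y$ gives
$$p(e^z)=\sum_{k\in I}\frac{P(e^z,g_k(z))}{\prod_{j\in I\setminus\{k\}}(g_k(z)-g_j(z))}.$$
So $|P(e^z,g_k(z))|\ge e^{-3W}/(b+1)$ for some $k\in I$. This is the value of $P(e^\zeta,g(\zeta))$ at $\zeta=z+2\pi ik\in D(T,4\rho)$. \epf

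\section{Counting Points}

\subsection{Preparations}

We need a Schwarz lemma for approximate zeros.

\begin{rem}\label{schwarz}
Let $\Phi$ be holomorphic near $D(T,R)$ with $|\Phi|\le M$. Let $r\le R/5$. Let $t_1,\dots,t_N\in D(T,r)$ have mutual distances at least $\sigma>0$, and suppose that $|\Phi(t_l)|\le\epsilon$ for all $l$. Then on $D(T,r)$
$$|\Phi|\le2M\Big(\frac{5r}{2R}\Big)^N+N\epsilon\Big(\frac{2r}{\sigma}\Big)^{N-1}.$$
\end{rem}

\pf The second term bounds the Lagrange polynomial interpolating $\Phi$ at the $t_l$. Put $\omega(z):=\prod_l(z-t_l)$. By Hermite's formula the remainder is
$$\frac1{2\pi i}\int_{|\zeta-T|=R}\frac{\omega(z)}{\omega(\zeta)}\frac{\Phi(\zeta)}{\zeta-z}\,d\zeta,$$
and the first term bounds this. \epf

Let $f$, $g$ and $S$ be as in Section 2, and fix $A\ge0$. We call a point $(x,y)\in\Q^2$ on the graph of $f$ \emph{admissible} if the denominator of $x$ is at most $x^A$ and the denominator of $y$ is at most $e^{AS(\log x)}$.

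\begin{prop}\label{short}
For every $C$ there are $\delta,C^*>0$ with the following property. If $T$ is large and $g$ is $C$-separated at $T$, then there are at most $C^*TS(T)$ admissible points with $T\le\log x\le(1+\delta)T$.
\end{prop}

\pf Put $Q:=TS(T)=O(T^2)$ and $R:=T/C$. Let $0<\delta<1/(5C)$; we choose it below. The constants $C_1,C_2,\dots$ do not depend on $\delta$ or $T$. Let $Z$ be the set of points to be counted. Their values of $\log x$ have mutual distances at least $e^{-C_1T}$.

Put
$$a:=\lfloor S(T)\rfloor,\qquad b:=\lfloor T/(300C)\rfloor,\qquad N_0:=\lfloor(a+1)(b+1)/2\rfloor.$$
Then $Q/(700C)\le N_0=O(Q)$. We may assume that $\#Z\ge N_0$.

Let $(x,y)\in Z$. Since $S(2T)=O(S(T))$, the numbers $x^iy^j$ with $i\le a$ and $j\le b$ have a common denominator at most $e^{C_2Q}$. Their absolute values are at most $e^{C_2Q}$ too. Choose $N_0$ points of $Z$. By Siegel's lemma there is a nonzero $P\in\Z[X,Y]$ vanishing at these points, with $\deg_XP\le a$, $\deg_YP\le b$ and $|P|\le e^{C_3Q}$.

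Put $\Phi(z):=P(e^z,g(z))$. Then $|\Phi|\le e^{C_4Q}$ on $D(T,R)$. Since $f(e^t)-g(t)$ is negligible, for large $T$ we have
\begin{equation}\label{near}
|\Phi(\log x)-P(x,y)|\le e^{-T^4}\quad\text{for all }(x,y)\in Z.
\end{equation}
We shall apply Remark \ref{schwarz} twice, with $N=O(Q)$, $\epsilon=e^{-T^4}$ and $\sigma=e^{-C_1T}$. Its second term is then $\exp(-T^4+O(T^3))$, which is at most $e^{-T^4/2}$ for large $T$.

\medskip\noindent{\bf Claim}\\
If $\delta$ is small enough, then $P$ vanishes on $Z$.

\medskip\noindent{\bf Proof of the claim:} Apply Remark \ref{schwarz} to the $N_0$ chosen points, with $r=\delta T$. Together with \eqref{near} this gives, for every $(x,y)\in Z$,
$$|P(x,y)|\le2e^{C_4Q}(5C\delta/2)^{Q/(700C)}+2e^{-T^4/2}.$$
For a suitable fixed $\delta$ and large $T$ this is less than $e^{-C_2Q}$. But $P(x,y)$ is a rational number with denominator at most $e^{C_2Q}$. So it is $0$. \hfill$\blacksquare_{\mathrm{Claim}}$
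\medskip

Fix such a $\delta$. Suppose that $Z$ contains $N:=\lceil C^*Q\rceil$ points. By the claim and \eqref{near} we can apply Remark \ref{schwarz} to them, now with $r=R/5$. We obtain
$$\max_{D(T,R/5)}|\Phi|\le2e^{C_4Q}2^{-C^*Q}+e^{-T^4/2}.$$
By Proposition \ref{lower} the left side is at least $e^{-C_5Q}$. If $C^*\log2>C_4+C_5$, this is a contradiction for large $T$. \epf

\begin{cor}\label{long}
For every $C$ there are $T_*$ and $C^{**}$ with the following property. Let $T_*\le T_0\le T_1$, and let $g$ be $C$-separated at every $T\in[T_0,T_1]$. Then there are at most $C^{**}T_1S(T_1)$ admissible points with $T_0\le\log x\le T_1$.
\end{cor}

\pf Apply Proposition \ref{short} at the points $T=(1+\delta)^iT_0\le T_1$. Use $S(T)\le S(T_1)$ and sum the geometric series. \epf

If all exponents are rational, then the translates need not be separated. This case is covered by a gap argument, which is essentially the one Wilkie \cite{W04} used for $\R_{\mathrm{an}}$.

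\begin{prop}\label{puiseux}
Let $f$ be transcendental with a power expansion whose exponents are all rational. Let $S=t$. Then there are $O(\log\log H)$ admissible points with $x\le H$.
\end{prop}

\pf By Remark \ref{expo} the exponents lie in $q^{-1}\Z$ for some $q\in\N$. Choose $r\in\N$ with $f=O(x^r)$. Fix an integer $d\ge4q(1+r+2A)$ and put $n:=(d+1)^2$.

The germs $x^if^j$ with $0\le i,j\le d$ span a real vector space $V$ of dimension $n$. All its elements have power expansions with exponents in $q^{-1}\Z$. So the elements which are $O(x^{d(1+r)-l/q})$ form a subspace of codimension at most $l$. Hence $V$ has a basis $v_0,\dots,v_{n-1}$ with $v_l=O(x^{d(1+r)-l/q})$.

Take $n$ admissible points with $x\in[Y,Y^2]$, and let $\Delta$ be the determinant of the monomials $x^iy^j$ at these points. Changing to the basis $v_l$ shows
$$\Delta=O\big(Y^{2d(1+r)n-n(n-1)/(2q)}\big).$$
The denominator of $\Delta$ is at most $Y^{4Adn}$. By the choice of $d$ we get $\Delta=0$ for large $Y$. So all admissible points with $x\in[Y,Y^2]$ satisfy one equation $P(x,y)=0$, where $P\ne0$ has degree at most $d$ in each variable.

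Let $f$ be analytic on $(x_0,\infty)$. As $f$ is transcendental, $P(x,f(x))$ does not vanish on any subinterval. By o-minimality its number of zeros in $(x_0,\infty)$ is bounded independently of $P$. Finally, a bounded range of $x$ contains only finitely many admissible points, and $O(\log\log H)$ intervals $[Y,Y^2]$ cover the rest of $[1,H]$. \epf

\subsection{Proof of Theorems A, B and C}

\begin{prop}\label{main}
Let $f$ be definable, polynomially bounded, transcendental and not exceptional. Let $S=t$. Then there are $O((\log H)^2)$ admissible points with $x\le H$.
\end{prop}

\pf If $f$ has a power expansion with only rational exponents, use Proposition \ref{puiseux}. If $f$ has no power expansion, use Corollary \ref{sep}(2) and Corollary \ref{long}.

In the remaining case $f$ has an irrational exponent $\lambda$ which is not exponentially Liouville. Then there is $B$ with $\|k\lambda\|\ge e^{-Bk}$ for all $k\in\N$. So the set $\mathcal T$ in Corollary \ref{sep}(3) contains all $T\ge1$, and Corollary \ref{long} applies again. \epf

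\noindent{\bf Proof of Theorem A:} We take $A=0$, so that the admissible points are the integer points. If $f$ is bounded, then it is eventually strictly monotone and takes only finitely many integer values, so $N_f$ is bounded. Thus we may assume $f\to+\infty$. Let $\mu:=\lim\log f(x)/\log x\in[0,\infty]$. If $f$ is exceptional, then $\mu$ is its first exponent and $0<\mu<\infty$.

(1): If $0<\mu<\infty$, then $\log f(H)$ is comparable to $\log H$, and we are done by Proposition \ref{main}.

Let $\mu=0$. If $f(x)\le\log x$ eventually, then $N_f(H)=O(\log H)$, since $f$ is eventually injective. Otherwise the gauge $S=\log|g|+\log t$ satisfies $S(\log H)=O(\log f(H))$. The assertion then follows from Corollary \ref{sep}(1) and Corollary \ref{long}.

Let $\mu=\infty$. The inverse germ $f^{-1}$ is definable, transcendental and unbounded, and it falls under the case $\mu=0$. So
$$N_f(H)\le N_{f^{-1}}(f(H))+O(1)=O(\log f(H)\cdot\log H).$$

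(2): Let $\lambda$ be an irrational exponent of $f$. Let $q$ be a large denominator of a continued fraction convergent of $\lambda$. Then $\|k\lambda\|\ge1/(2q)$ for $1\le k<q$. So the set $\mathcal T$ in Corollary \ref{sep}(3), with $B=1$, contains the interval $[\log(2q),q-1]$.

By Corollary \ref{long} there are $O(q^2)$ integer points with $\log x$ in this interval, where the constant does not depend on $q$. There are at most $2q$ integer points with smaller $x$. Hence $N_f(H)=O((\log H)^2)$ for the values $H=e^{q-1}$. \epf

\noindent{\bf Proof of Theorem B:} A bounded part of $X$ contains only finitely many of the points in question. So consider one branch, parametrized by $x=|p|$. If all its coordinate functions are algebraic, then the branch is eventually semialgebraic and eventually disjoint from $X^{\mathrm{trans}}$.

Otherwise some coordinate function $f$ is transcendental. It satisfies $|f(x)|\le x$ and is not exceptional. The map $p\mapsto(x,f(x))$ is injective on the branch, and it sends the points in question to admissible points for $S=t$. Now apply Proposition \ref{main}. \epf

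\noindent{\bf Proof of Theorem C:} Suppose that $f$ is transcendental. If it is not exceptional, then Theorem A(1) gives $N_f(H)=o(H/(\log H)^\kappa)$. If it is exceptional, then it is polynomially bounded, and \cite{PW} gives $N_f(H)=O(H^{1/2})$. Both contradict the hypothesis.

So $f$ is algebraic and is given near $+\infty$ by a convergent Puiseux series. If such a series is not a polynomial, then $N_f(H)=O(H^\alpha)$ for some $\alpha<1$ by D\"orge's lemma \cite[Chapter 9, \S1]{Lang}. Hence $f$ is eventually a polynomial. Its coefficients are rational, because it takes integer values at infinitely many integers. \epf

The exceptional functions escape Theorem A(1) at one identifiable point. If $\|k\lambda\|$ is extremely small for all exponents $\lambda$, then $g$ can be almost $2\pi ik$-periodic over a long range of $T$, and Proposition \ref{lower} is not available there. The Problem remains open for these curves.

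\begin{thebibliography}{99}
\bibitem{AE} L. Alaoglu, P. Erd\H{o}s, On highly composite and similar numbers, Trans. Amer. Math. Soc. 56 (1944), 448--469.
\bibitem{BMRW} N. Bhardwaj, R. McCulloch, N. Ramachandran, K. Woo, Integer-valued o-minimal functions, arXiv:2404.10737.
\bibitem{BCN} G. Binyamini, O. Carmon, D. Novikov, Logarithmic--exponential preparation in sharply o-minimal structures, arXiv:2609.20668.
\bibitem{BNZ} G. Binyamini, D. Novikov, B. Zak, Wilkie's conjecture for Pfaffian structures, Ann. of Math. 199 (2024), 795--821.
\bibitem{CP} D. Coman, E. Poletsky, Transcendence measures and algebraic growth of entire functions, Invent. Math. 170 (2007), 103--145.
\bibitem{DMM} L. van den Dries, A. Macintyre, D. Marker, The elementary theory of restricted analytic fields with exponentiation, Ann. of Math. 140 (1994), 183--205.
\bibitem{DM} L. van den Dries, C. Miller, On the real exponential field with restricted analytic functions, Israel J. Math. 85 (1994), 19--56.
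\bibitem{vdH} J. van der Hoeven, Transseries and Real Differential Algebra, Lecture Notes in Math. 1888, Springer, 2006.
\bibitem{IY} Yu. Ilyashenko, S. Yakovenko, Double exponential estimate for the number of zeros of complete Abelian integrals and rational envelopes of linear ordinary differential equations with an irreducible monodromy group, Invent. Math. 121 (1995), 613--650.
\bibitem{JQ} G. Jones, S. Qiu, Integer-valued definable functions in $\Rae$, Int. J. Number Theory 17 (2021); arXiv:2005.08852.
\bibitem{JTW} G. Jones, M. Thomas, A. Wilkie, Integer-valued definable functions, Bull. Lond. Math. Soc. 44 (2012), 1285--1291.
\bibitem{KS} T. Kaiser, P. Speissegger, Analytic continuations of log-exp-analytic germs, Trans. Amer. Math. Soc. 371 (2019), 5203--5246.
\bibitem{KK} F.-V. Kuhlmann, S. Kuhlmann, Valuation theory of exponential Hardy fields II, arXiv:1206.0711.
\bibitem{Lang} S. Lang, Fundamentals of Diophantine Geometry, Springer, 1983.
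\bibitem{LR} J.-M. Lion, J.-P. Rolin, Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles, Ann. Inst. Fourier 47 (1997), 859--884.
\bibitem{Opris} A. Opris, On preparation theorems for $\Rae$-definable functions, arXiv:2112.08161.
\bibitem{Pila} J. Pila, Integer points on the dilation of a subanalytic surface, Q. J. Math. 55 (2004), 207--223.
\bibitem{PW} J. Pila, A. Wilkie, The rational points of a definable set, Duke Math. J. 133 (2006), 591--616.
\bibitem{Sur} A. Surroca, Valeurs alg\'ebriques de fonctions transcendantes, Int. Math. Res. Not. (2006), Art. ID 16834.
\bibitem{W04} A. Wilkie, Diophantine properties of sets definable in o-minimal structures, J. Symbolic Logic 69 (2004), 851--861.
\bibitem{W16} A. Wilkie, Complex continuations of $\Rae$-definable unary functions with a diophantine application, J. Lond. Math. Soc. 93 (2016), 547--566.
\end{thebibliography}

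\end{document}
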